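\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\Greedy}{\textnormal{\textsc{Greedy}}}
\newcommand{\RePair}{\textnormal{\textsc{RePair}}}
\newcommand{\ta}{\mathtt{a}}
\newcommand{\Top}{\operatorname{Top}}
\newcommand{\act}{\mathrm{act}}
\newcommand{\proofheading}[1]{\par\smallskip\noindent\textit{#1.}\ }
\title{Nearly Tight Bounds for Grammar-Based Compression\\ of Unary Words with Greedy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the grammar-based compressor \Greedy{} has approximation ratio $(\log\log n)^{1+o(1)}$ on unary words. The ratio on $\ta^n$ is $O(\log\log n)$ for every $n$, and $\Omega(\log\log n/(\log\log\log n)^2)$ for almost all $n$. The previous bounds were $1.348$ from below and $O((\log n)^8(\log\log n)^3)$ from above, and it was not known whether the ratio is bounded. Both of our bounds hold however ties are broken.
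\end{abstract}

\section{Introduction}

A grammar-based compressor represents a word by a context-free grammar that generates only this word. \Greedy{}, which originates in work of Apostolico and Lonardi~\cite{al}, repeatedly introduces the rule that shortens the current grammar most. On a unary word $\ta^n$, the task is essentially to find a short addition chain for $n$. The optimum is $\Theta(\log n)$, and repeated doubling attains it up to a constant factor. It has remained open whether \Greedy{} does as well.

Charikar et al.~\cite{charikar} used unary words for the first lower bound on the ratio of \Greedy{}, approximately $1.137$. Hucke~\cite{hucke19} and Hucke and Reh~\cite{hr} determined the unary ratio of the related compressors \RePair{} and \textsc{LongestMatch} to be $\log_2 3$. For \Greedy{} they obtained the lower bound $1.348\ldots$ and, in~\cite{hr}, the upper bound $O((\log n)^8(\log\log n)^3)$. We know of no later improvement of either bound for unary words.

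Over growing alphabets, Hucke~\cite{hucke26} recently proved the lower bound $\Omega(\log n/\log\log n)$. His input makes \Greedy{} expand many integers in one common radix, as Bannai et al.~\cite{bannai} had done for \RePair{}. He then freezes the radix symbols as letters and shows that the final grammar must pay for the digits of all these integers. Our lower bound rests on this idea. A unary input has no room for his separators and auxiliary words, but \Greedy{} supplies the integers itself: the exponent $t$ of each new rule $W\to Y^t$ is later expanded in the same mixed radix as the older exponents of $Y$. The difficulty is that \Greedy{} chooses $t$ to make remainders small, which destroys almost as many digits as the new rule creates. We show that the small difference accumulates over $\Theta(\log\log n)$ levels.

Three further ingredients have precedents. Our pigeonhole argument for remainders is a nonlinear relative of Gomory's bound on the vertices of corner polyhedra~\cite{gomory}. For a single exponent, choosing $t$ amounts to finding a nearby ``almost square'', a problem studied for almost all integers by Chan~\cite{chan}. The final step counts addition chains, in the manner of Erd\H{o}s~\cite{erdos}.

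We write $\log$ for the binary logarithm and $g(w)$ for the size of a smallest grammar for $w$.

\begin{theorem}\label{thm:main}
Every terminal grammar $G$ that \Greedy{} produces on $\ta^n$ satisfies
\[
 |G|/g(\ta^n)=O(\log\log n).
\]
For large $N$, and for all but at most $N2^{-(\log N)^{1/4}}$ integers $n\in[N/2,N)$, every such grammar also satisfies
\[
 \frac{|G|}{g(\ta^n)}=\Omega\left(\frac{\log\log n}{(\log\log\log n)^2}\right).
\]
\end{theorem}

Thus \Greedy{} is not a constant-factor approximation even over one letter. We leave open the remaining factor $(\log\log\log n)^2$, and the proof does not exhibit explicit hard values of $n$.

\section{Preliminaries}

Our grammars are acyclic and have one rule for each nonterminal. The size $|G|$ is the total length of the right-hand sides. We write $\{\theta\}$ for the fractional part of $\theta$, and $e(\theta)=\exp(2\pi i\theta)$.

\paragraph{The algorithm.}
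We use the definition in~\cite{charikar,hucke26}. The first grammar has the single right-hand side $\ta^n$. Suppose that $|v|\ge2$ and that the maximum number of nonoverlapping occurrences of $v$ in the right-hand sides is $c\ge2$. Replacing these occurrences from left to right by a fresh symbol $Z$, and adding $Z\to v$, has \emph{gain} $(c-1)(|v|-1)-1$. Each round performs a replacement of largest gain. The grammar is \emph{terminal} when no such $v$ exists. In particular, its runs have length at most three.

\paragraph{Runs and columns.}
A round is a \emph{split} if $v=Y^t$ for a symbol $Y$, and is \emph{mixed} otherwise. By induction, each symbol forms at most one run in each right-hand side. Indeed, a split turns a run $Y^x$ into $Z^qY^r$, and the factor of a mixed round occurs at most once in each right-hand side. A symbol created in a mixed round therefore has only runs of length one and is never split. We call $\ta$ and the symbols created by splits \emph{radix symbols}. The \emph{column} of a radix symbol is the multiset of the lengths of its runs.

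Let $x=(x_1,\dots,x_k)$ be a column with sum $S$. For an integer \emph{base} $t\ge1$, write $x_i=q_it+r_i$ with $0\le r_i<t$, and put $c=\sum q_i$. The \emph{value} of the base is $(t-1)(c-1)$. A base of maximum value is \emph{optimal}, and every split uses an optimal base. After the split, the new symbol has the column $x^+$ consisting of the nonzero $q_i$. The old symbol has the column $x^-$ consisting of $t$ and the nonzero $r_i$. An entry is \emph{active} if $q_i\ge1$. The total sum of $x^+$ and $x^-$ is
\[
 f(t)=t+\sum_i(q_i+r_i)=S+1-(t-1)(c-1).
\]
Comparison with the base $\lceil\sqrt S\rceil$ shows that an optimal base satisfies
\begin{equation}\label{eq:base}
 t+S/t\le f(t)\le5k\sqrt S.
\end{equation}

A \emph{subtraction} selects at least two entries of a column, keeps a least one, subtracts it from the other selected entries, and deletes zeros. A \emph{junction} is an occurrence of two different adjacent symbols in a right-hand side. This pair of symbols is its \emph{type}.

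\begin{lemma}\label{lem:mixed}
A mixed round performs one subtraction on the column of each radix symbol in its factor and leaves the other columns unchanged. A column with $k$ entries undergoes at most $2k$ subtractions before it is next split.
\end{lemma}
\begin{proof}
Let the factor $v$ occur $c$ times, and let $Y^j$ be a run of $v$. In at least one occurrence, $Y^j$ is a whole run of the right-hand side. Otherwise we could extend $v$ by $Y$ and increase the gain. The round replaces the $c$ affected entries $x_i$ by the numbers $x_i-j$ and one entry $j$. This is a subtraction.

Consider the number of junctions with right symbol $Y$ minus the number of their types. It lies between $0$ and $k$. If $v$ contains a junction $UY$, then $c$ junctions of this type become one, and at most $c-1$ junctions of one new type $ZY$ arise. So the quantity decreases. Other rounds that do not split $Y$ can only delete such junctions or give some junctions of one type a fresh type, and so do not increase it. The same holds with left and right exchanged. Every mixed factor containing $Y$ decreases one of the two quantities.
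\end{proof}

\paragraph{The tree of an execution.}
We record the splits in a binary tree. Each node $v$ has a symbol and an \emph{initial column}; for the root these are $\ta$ and $(n)$. Subtractions may then change the column. If the symbol is split, we call the column $x$ just before the split \emph{final}, and give $v$ children $v^+$ and $v^-$ with initial columns $x^+$ and $x^-$. Columns at depth $j$ have at most $j+1$ entries.

\section{The upper bound}

\begin{proposition}\label{prop:upper}
Every terminal grammar produced on $\ta^n$ has size $O(\log n\log\log n)$.
\end{proposition}
\begin{proof}
\proofheading{Depth}
By~\eqref{eq:base} and induction, columns at depth $\lceil\log\log n\rceil$ have sum $O((\log\log n)^2)$. Put $S^*(x)=\sum(x_i-1)$, which subtractions do not increase. A split raises the number of entries, so $S^*(x^+)+S^*(x^-)\le S^*(x)-(t-1)(c-1)$. The count $c'$ for base two satisfies $c'\ge c\ge2$ and $c'\ge S^*(x)/2$. Hence $(t-1)(c-1)\ge c'-1\ge S^*(x)/4$. It follows that the tree has depth $O(\log\log n)$.

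We have $\max x^+\cdot\max x^-\le\max x$ and $\max x^-=t$. The bases used at any one depth therefore have product at most $n$. Consequently,
\[
 B:=\log(n+1)+\sum_{\text{splits}}\log(t+1)=O(\log n\log\log n).
\]

\proofheading{Splits}
Say that a split \emph{cuts} an entry if both $q_i$ and $r_i$ are nonzero. Consider the sum of $\log(x_i+1)-1$ over all entries of all current columns. It is nonnegative, and subtractions do not increase it. Since $(q_i+1)(r_i+1)\le x_i+1$, a split raises it by at most $\log(t+1)-1$ minus the number of cuts. So there are at most $B$ splits and cuts altogether.

\proofheading{Mixed rounds}
Give a junction cost two if both its symbols are radix symbols, and cost one otherwise. Splits raise the total cost by two per cut, hence by at most $2B$ in all.

A mixed round with factor $v$ and count $c$ removes $c-1$ copies of each junction inside $v$. It may rename junctions at the borders of the occurrences, which does not raise their cost. It creates a junction only between the fresh symbol and a leftover part of the first or last run of $v$. This requires that end of $v$ to be a radix symbol, and happens at most $c-1$ times per end, at cost one each. If both ends are radix symbols, the junctions inside $v$ cost at least two. The total cost therefore does not increase, and it decreases if there is no leftover. In particular, there are never more than $2B$ junctions.

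The number of junction types never decreases. To see this, read the fresh symbol as the last symbol of the replaced factor when it stands on the left of a junction, and as the first when it stands on the right. Every old type is obtained from some new type. A junction at a leftover yields two equal symbols, so its type is additional. Thus at most $2B$ mixed rounds have a leftover, and at most $2B$ have none.

The terminal grammar has at most $5B+1$ rules and $2B$ junctions. It therefore has at most $7B+1$ runs, each of length at most three.
\end{proof}

\section{Typical columns}\label{sec:typical}

From now on, $N$ is large and $N/2\le n<N$. Set
\[
 \ell=\log\log N,\quad \Lambda=2^{\ell^2},\quad E=\sqrt{\log N},\quad
 d=\lfloor\ell/10\rfloor,\quad d'=\lfloor\ell-3\log\ell\rfloor.
\]
We write $X\lesssim Y$ if $X\le\Lambda^CY$ for an absolute constant $C$. This absorbs factors $(\log N)^{O(\ell)}$. In particular, we may order the entries of a column, and fix $O(\ell)$ polynomially bounded parameters up to constant factors, at no cost.

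\begin{lemma}\label{lem:scale}
Every node of depth $j\le d'$ is split. Its columns have at most $\ell$ entries, and their sums satisfy $\log S=2^{-j}\log N+O(\ell)$ and $S\ge\Lambda$.
\end{lemma}
\begin{proof}
A subtraction at most halves the largest entry. By Lemma~\ref{lem:mixed}, the subtractions at one node change $\log S$ by $O(\ell)$. By~\eqref{eq:base}, each of $x^+$ and $x^-$ has sum between $\min(t,S/t-k)\ge\sqrt S/(10k)$ and $5k\sqrt S$. The estimate follows by induction, since $2^{-j}\log N\ge\ell^3$. Such a column cannot occur in a terminal grammar.
\end{proof}

In the rest of the paper, sets of columns consist of columns with at most $\ell$ entries, all smaller than $N$. Define the \emph{bit length} and the \emph{weight} of a column by
\[
 \Phi(x)=\sum_i\log x_i,\qquad \nu(x)=2^{-\Phi(x)}.
\]
The total weight of all columns is $\lesssim1$. The main result of this section says that \Greedy{} cannot concentrate its columns in a set of small weight.

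\begin{proposition}\label{prop:pullback}
Let $\mathcal F$ be a set of columns. Let $\mathcal F'$ consist of the columns $x$ with sum at least $\Lambda$ such that $x^+\in\mathcal F$ or $x^-\in\mathcal F$ for some optimal base. Then $\nu(\mathcal F')\lesssim\nu(\mathcal F)^{1/4}$.
\end{proposition}

\subsection{A relaxation with real bases}

For the proof we allow real points $x\in[1,N]^k$, with $k\le\ell$ and sum $S\ge\Lambda$, and use the measure $\prod dx_i/x_i$. Bases remain integers and remainders become real. The optimal bases are those of $\lfloor x\rfloor$, and~\eqref{eq:base} still holds. We define $x^\pm$ through $\lfloor x\rfloor$.

Fix an index $p$, and call $\alpha=x/x_p$ the \emph{direction} of $x$. A \emph{candidate} is an integer $a\ge1$. For each candidate put
\[
 \tau=x_p/a,\quad y_i=\lfloor a\alpha_i\rfloor,\quad \sigma_i=\{a\alpha_i\},\quad
 c_a=\sum_iy_i,\quad V_a=(\tau-1)(c_a-1).
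\]
Thus $V_a$ is the value of the real base $\tau$. If $\tau\ge1$, the integer base $\lfloor\tau\rfloor$ has value at least
\begin{equation}\label{eq:round}
 V_a-\{\tau\}(c_a-1).
\end{equation}
The \emph{rank} of $a$ is the number of candidates $a'$ with $V_{a'}\ge V_a$. We call $a$ \emph{central} if $\sqrt S/(5k)\le\tau\le5k\sqrt S$. In that case $c_a$ is within a factor $O(k)$ of $\sqrt S$, and $a\lesssim\tau$.

Let $t$ be an optimal base. Choose an active index $p$ minimizing $x_p/q_p$, and put $a=q_p$. We call $(p,a)$ an \emph{optimal pair}. Here $t\le\tau<t+1$, since otherwise $t+1$ would be a better base. So $y=q$, $\{\tau\}=r_p/q_p$, and the optimal value equals~\eqref{eq:round}. Every candidate $a'$ with $V_{a'}\ge V_a$ is central. This follows from~\eqref{eq:base}, because a real base $\tau'\ge1$ has value at most $S+1-\tau'-S/\tau'$.

Heuristically, among $\varrho$ better candidates one should have rounding error about $1/\varrho$. The following form of this statement is proved in Appendix~\ref{app:sieve}.

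\begin{lemma}\label{lem:sieve}
For $M\ge1$, the points having an optimal pair with $\operatorname{rank}(a)\cdot\{\tau\}>M$ have measure $\lesssim M^{-1/3}$.
\end{lemma}

To produce better candidates we use symmetric perturbations. A \emph{move} at a central candidate $a$ is an integer vector $z$ with $0<z_p\le a/2$, with $z_i=0$ if $y_i=0$, and with $|z_i-z_p\alpha_i|\le\sigma_i$ otherwise. Its entries are nonnegative. Put
\[
 \xi=z_p/a,\qquad b=\sum_iz_i,\qquad \beta=b/z_p,\qquad \gamma=(c_a-1)/a.
\]
The move is \emph{flat} if
\begin{equation}\label{eq:flat}
 |\tau(1-\gamma/\beta)-1|<\xi.
\end{equation}

\begin{lemma}\label{lem:moves}
If $a$ has rank at most $\varrho$, then its nonflat moves have fewer than $\varrho$ different values of $z_p$.
\end{lemma}
\begin{proof}
We have $c_{a\pm z_p}\ge c_a\pm b$, so $V_{a\pm z_p}\ge(\tau/(1\pm\xi)-1)(c_a-1\pm b)$. This is at least $V_a$ exactly when
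\[
 \pm\bigl((\tau-1)b-\tau(c_a-1)\xi\bigr)\ge\xi b.
\]
If both signs fail, division by $b$ gives~\eqref{eq:flat}. A nonflat move therefore gives $V_{a+z_p}\ge V_a$ or $V_{a-z_p}\ge V_a$.
\end{proof}

\begin{lemma}\label{lem:life}
Fix $p$, an integer vector $y$ with $y_p=a\ge1$, an integer $\varrho\ge1$, and $0<\Delta\le1$. The points at which $a$ is central, has vector $y$ and rank at most $\varrho$, and satisfies $\{\tau\}\le\Delta$, have measure
\[
 \lesssim\varrho\Delta\prod_{i:\,y_i\ge1}y_i^{-1}.
\]
\end{lemma}
\begin{proof}
Write the measure as $(d\tau/\tau)\prod_{i\ne p}d\alpha_i/\alpha_i$. Let $I=\{i\ne p:y_i\ge1\}$, fix a direction with $\sigma_i>0$ for $i\in I$, and put $K=2\varrho\prod_{i\in I}\lceil1/\sigma_i\rceil$. The admissible $\tau$ have measure $\lesssim\Delta$ in any case.

Suppose that $K\le a/2$. Place the points $(\{j\alpha_i\})_{i\in I}$, $0\le j\le K$, in boxes of sides $1/\lceil1/\sigma_i\rceil$. Some box receives $2\varrho+1$ points, and their differences give $2\varrho$ moves with distinct $z_p\le K$. By Lemma~\ref{lem:moves}, at least half of these moves are flat at each admissible $\tau$. For one move, \eqref{eq:flat} confines $\tau$ to an interval whose endpoints have ratio at most $1+4K/a$. Since $\tau\gtrsim a$, the admissible $\tau$ in this interval have measure $\lesssim\Delta K/a$. Averaging over the moves gives the same bound for all admissible $\tau$.

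In both cases the measure in $\tau$ is
\[
 \lesssim\Delta\min(1,K/a)\lesssim\frac{\varrho\Delta}{a}\prod_{i\in I}\min(a,1/\sigma_i).
\]
For $i\in I$ we have $d\alpha_i/\alpha_i\le d\sigma_i/y_i$ and $\int_0^1\min(a,1/\sigma)\,d\sigma=O(\log N)$. Each remaining coordinate contributes $O(\log N)$.
\end{proof}

\subsection{Pulling back sets of small weight}

\begin{proof}[Proof of Proposition~\ref{prop:pullback}]
We may assume that $N^{-\ell}\le\nu(\mathcal F)\le1$. Put $M=\nu(\mathcal F)^{-3/4}$. Call a point \emph{good} if it lies outside the set in Lemma~\ref{lem:sieve}, all $\{x_i\}$ are at least $N^{-2\ell}$, and $\sigma_i\ge N^{-2\ell}$ for all $p$, all $a\le N$, and all $i\ne p$ with $y_i\ge1$. The last two conditions exclude measure $\lesssim N^{1-2\ell}\le M^{-1/3}$.

We show that, for each column $x'$, the good points with $x^+=x'$ or $x^-=x'$ for some optimal base have measure $\lesssim M\nu(x')$. The unit cube at an integer column $x$ has measure at least $2^{-\ell}\nu(x)$. It will follow that $\nu(\mathcal F')\lesssim M^{-1/3}+M\nu(\mathcal F)$, as required.

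\proofheading{Quotients}
Given $x^+$, there are $\lesssim1$ choices for $q$, for $p$, and for a power of two $\varrho$ with $\varrho/2<\operatorname{rank}(a)\le\varrho$. Apply Lemma~\ref{lem:life} with $y=q$ and $\Delta=\min(1,2M/\varrho)$.

\proofheading{Remainders}
Fix $t$ and a real remainder vector $r$. Call $q$ \emph{valid} if $x=tq+r$ is good and $t$ is optimal for it. It suffices to prove
\begin{equation}\label{eq:low}
 \sum_{q\text{ valid}}\ \prod_i\frac1{x_i}\lesssim\frac{M}{t\prod_ir_i}.
\end{equation}
Indeed, $x^-$ leaves $\lesssim1$ choices for $t$ and $\lfloor r\rfloor$, and we can integrate~\eqref{eq:low} over the fractional parts, using $r_i\ge N^{-2\ell}$.

Fix the index $p$ of the optimal pair and the set $I$ of the other active indices. Also fix ranges $Q_i\le q_i<\frac32Q_i$ for the active indices, and $s_i\le\sigma_i<2s_i$ for $i\in I$. There are $\lesssim1$ such choices. At each valid $q$, the rank is at most $\varrho:=2MQ_p/r_p$, and $\varrho\ge1$. Put $\theta_i=q_i/q_p$. Partition the valid vectors into \emph{cells} by confining each $\theta_i$, $i\in I$, to an interval of length $s_i/(8Q_p)$.

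\proofheading{The size of a cell}
Let $q$ belong to a cell, and let $z$ be the difference of any two members of that cell. Then $|z_i-z_p\theta_i|\le3s_i/8$ for $i\in I$. So different members have different $p$-coordinates. At the point $tq+r$ we have $\alpha_i=\theta_i+\sigma_i/q_p$. Since $|z_p|\le q_p/2$, the vector $z$ is a move at $q$ whenever $z_p>0$.

List the members as $q^{(1)},\dots,q^{(J)}$ by increasing $p$-coordinate, and put $q=q^{(1)}$. Let $j$ be the largest index for which $z=q^{(j)}-q$ is flat at $q$, with $j=1$ if there is none. Lemma~\ref{lem:moves} gives $J-j<\varrho$.

Suppose that $j>1$. Let $\tau,\gamma,\beta,\xi$ refer to $z$ at $q$, and let $\tau',\gamma'$ refer to $q^{(j)}$. Then $\tau'\le\tau$, since $\tau=t+r_p/q_p$. Also $\gamma'=(\gamma+\beta\xi)/(1+\xi)$, so~\eqref{eq:flat} gives
\[
 \frac{\gamma'}{\gamma}-1=\frac{\xi}{1+\xi}\Bigl(\frac\beta\gamma-1\Bigr)
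 >\frac{\xi(1-\xi)}{(1+\xi)\tau}\ge\frac{\xi}{3\tau}.
\]
If a move $z'$ with $z'_p\le z_p/10$ were flat at both $q$ and $q^{(j)}$, then~\eqref{eq:flat} would instead give
\[
 \frac{\gamma'}{\gamma}<\frac{1-(1-\xi/10)/\tau}{1-(1+\xi/10)/\tau}<1+\frac{\xi}{3\tau}.
\]
So every such move is nonflat at one of the two vectors. The differences among $q^{(1)},\dots,q^{(j)}$ supply at least $j/10-1$ such moves with distinct $p$-coordinates. Hence $j/10-1<2\varrho$, and $J=O(\varrho)$.

\proofheading{The number of cells}
For $i\in I$ we have $r_i-r_p\theta_i=\tau\sigma_i\in[0,4ts_i]$ and $0\le\theta_i\le2Q_i/Q_p$. These inequalities leave
\[
 O\bigl(1+\min(tQ_p/r_p,\ Q_i/s_i)\bigr)
\]
intervals for $\theta_i$. They also imply $r_i\le4ts_i+2r_pQ_i/Q_p$, so this number is $O(tQ_i/r_i)$. Finally, $x_i\ge tQ_i$ for active indices and $x_i=r_i$ for the others. The left side of~\eqref{eq:low} is therefore
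\[
 \lesssim\frac{MQ_p}{r_p}\cdot\prod_{i\in I}\frac{tQ_i}{r_i}\cdot
 \prod_{i\in I\cup\{p\}}\frac1{tQ_i}\cdot\prod_{i\notin I\cup\{p\}}\frac1{r_i}
 =\frac{M}{t\prod_ir_i}.\qedhere
\]
\end{proof}

We say that a statement holds \emph{typically} if it holds for every execution on $\ta^n$, for all but $o(N2^{-(\log N)^{1/4}})$ integers $n\in[N/2,N)$.

\begin{proposition}\label{prop:avoid}
If $\nu(\mathcal F)\lesssim2^{-E}$, then typically no node of depth at most $d$ has its initial or final column in $\mathcal F$.
\end{proposition}
\begin{proof}
Subtractions do not lower weight, and $2\ell$ of them can be undone from $O(\ell^2)$ bits. Thus the columns that reach a set $\mathcal H$ by at most $2\ell$ subtractions have weight $\lesssim\nu(\mathcal H)$. Alternate this observation with Proposition~\ref{prop:pullback}, which applies by Lemma~\ref{lem:scale}. The initial columns that can reach $\mathcal F$ after $j$ splits have weight $\lesssim2^{-E/4^j}$. The implied constant is independent of $j$, because each step takes a fourth root. For $j\le d$ we have $E/4^j\ge(\log N)^{3/10}$, and each column $(n)$ has weight at least $1/N$.
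\end{proof}

\section{The accumulation of digits}

We now show that the total bit length of the columns grows with the depth.

\subsection{The surplus of a split}

For a column $x$ and an optimal base $t$, let $\bar x$ have entries $\min(x_i,t)$. Define the \emph{surplus}
\[
 \Gamma=\Phi(x^-)-\Phi(\bar x)=\log t-\sum_{i\text{ active}}\log\frac{t}{\max(r_i,1)}.
\]
It is the length of the new exponent minus the length lost through small remainders. Let $S_\act$ be the sum of the active entries, and put $T=\sqrt S$.

\begin{lemma}\label{lem:surplus}
Typically, every split at depth at most $d$ satisfies
\[
 \Gamma\ge\log\frac{t}{1+|t-\sqrt{S_\act}|}-E\ge-2E.
\]
\end{lemma}
\begin{proof}
The second inequality follows from~\eqref{eq:base}. For the first, we bound the weight of the columns with sum at least $\Lambda$ that violate it for some optimal base, and apply Proposition~\ref{prop:avoid}.

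Fix the set of $m$ active indices. Fix powers of two $t_0$, $D$, and $R_i$ within a factor two of $t$, $1+|t-\sqrt{S_\act}|$, and $\max(r_i,1)$. There are $\lesssim t_0\prod R_i$ choices for $t$ and the remainders of the active entries. Given all the other entries, the largest entry then has $\lesssim D$ possible quotients, and it is $\gtrsim t_0^2$. Summing $1/x_i$ over the quotient of any other active entry gives $\lesssim1/t_0$. The inactive entries contribute $\lesssim1$. The weight is therefore $\lesssim Dt_0^{-m}\prod R_i\lesssim2^\Gamma D/t_0\lesssim2^{-E}$.
\end{proof}

Call a column \emph{regular} if at most six of its entries are smaller than $T^{7/5}$. A node is regular if its final column is. At regular nodes, almost all remainders are noticeably smaller than the base. The proof of the next lemma uses exponential sums and is given in Appendix~\ref{app:small}.

\begin{lemma}\label{lem:small}
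There is a constant $0<\varepsilon<1/2$ such that the following holds typically. At each regular node of depth at most $d$, there is an integer $m\ge\max(1,k-6)$ such that, with $D=(\varepsilon/m)\log T$, either
\begin{enumerate}
\item[(a)] at least $\max(2,m)$ active entries have $r_i\le2^{-D}t$, or
\item[(b)] $m=1$ and $1+|t-\sqrt{S_\act}|\le2^{-D}t$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:regular}
If $\pi_j$ is the fraction of regular nodes at depth $j$, then $\sum_{j<d}\pi_j\ge d/2$.
\end{lemma}
\begin{proof}
Let $k_v$ be the number of entries in the initial column of $v$, and put $\delta_v=k_v-k_{v^+}\ge0$. Since $k_{v^-}\le k_v+1$, the averages at depth $j$ satisfy $\bar k_{j+1}\le\bar k_j+(1-\bar\delta_j)/2$. As $\bar k_0=1\le\bar k_{d+1}$, we obtain $\sum_{j\le d}\bar\delta_j\le d+1$.

An entry below $T^{7/5}$ in the final column of $v$ has quotient $\lesssim T^{2/5}$. By Lemma~\ref{lem:scale}, the base at $v^+$ is $\gtrsim T^{1/2}$. Subtractions only lower or delete entries, so this entry contributes nothing to the initial column of $(v^+)^+$. An irregular node therefore has $\delta_v+\delta_{v^+}\ge7$. It follows that $1-\pi_j\le(\bar\delta_j+2\bar\delta_{j+1})/7$. These terms sum to at most $3(d+1)/7\le d/2$.
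\end{proof}

\subsection{A concave potential}

A single split may have almost no surplus. However, it leaves the entries with unequal lengths, and a concave potential shows that this cannot continue without surplus elsewhere. Let $\Phi_j(x)$ be the bit length of the $j$ largest entries of $x$, or of all entries if there are fewer. Define
\[
 \Psi(x)=\sum_{1\le j\le\ell}\frac{\Phi_j(x)}{j},\qquad
 \omega=\sum_{1\le j\le\ell}\frac1j=O(\log\ell).
\]

\begin{lemma}\label{lem:potential}
Typically, every split at depth less than $d$ satisfies
\begin{align}
 \Phi(x^+)+\Phi(x^-)&\ge\Phi(x)+\Gamma-\ell,\label{eq:phi}\\
 \Psi(x^+)+\Psi(x^-)&\le\Psi(x)+(\omega+1)(\Gamma+2E)-\chi\,\frac{\varepsilon}{28}\log T,\label{eq:psi}
\end{align}
where $\chi=1$ if $x$ is regular and $\chi=0$ otherwise.
\end{lemma}
\begin{proof}
We have $x_i/2\le\max(q_i,1)\,\bar x_i\le x_i$, and both factors are nondecreasing in $x_i$. This gives~\eqref{eq:phi}. It also bounds $\Psi(x^+)+\Psi(x^-)-\Psi(x)$ by $\sum_j\Gamma_j/j$, where $\Gamma_j=\Phi_j(x^-)-\Phi_j(\bar x)$.

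Regard zero remainders as entries equal to one, which changes no $\Phi_j$. If there are $u$ active entries, then $x^-$ arises from $\bar x$ by replacing $u$ entries equal to $t$ by $u+1$ entries of size at most $t$. If the $j$ largest entries of $x^-$ include all the new ones, then $\Gamma_j\le\Gamma$. Otherwise, exchanging the included new entries for old ones shows $\Gamma_j\le0$. By Lemma~\ref{lem:surplus}, always $\Gamma_j\le\max(\Gamma,0)\le\Gamma+2E$. This proves~\eqref{eq:psi} for irregular columns. It also proves it in case (b) of Lemma~\ref{lem:small}, where Lemma~\ref{lem:surplus} gives $\Gamma+2E\ge\varepsilon\log T$.

In case (a), put $\lambda=\max(2,m)$ and $\theta=\log t-D>0$. For a column $y$, let $X(y)=\sum_i\max(\log y_i-\theta,0)$. At least $\lambda$ entries lose $D$ and the new entry contributes $D$, so $X(x^-)\le X(\bar x)-(\lambda-1)D$. Let $j^*$ count the entries of $\bar x$ that are at least $2^\theta$; thus $\lambda\le j^*\le k$. For $0\le s<\lambda$ and $j=j^*-s$,
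\[
 \Phi_j(x^-)\le j\theta+X(x^-),\qquad \Phi_j(\bar x)\ge j\theta+X(\bar x)-sD.
\]
Hence $\Gamma_j\le-(\lambda-1-s)D$. Since $k\le7m$, these indices contribute at most
\[
 -\frac{\lambda(\lambda-1)D}{2k}\le-\frac{mD}{28}=-\frac{\varepsilon}{28}\log T
\]
to $\sum_j\Gamma_j/j$. The others contribute at most $\omega(\Gamma+2E)$.
\end{proof}

\begin{proposition}\label{prop:growth}
Typically, the initial columns at depth $d$ have total bit length $\Omega(\ell\log N/\log\ell)$.
\end{proposition}
\begin{proof}
Subtractions do not increase $\Psi$, which is nonnegative and equals $\omega\log n$ at the root. At depth $j$ we have $\log T\ge2^{-j-2}\log N$. Sum~\eqref{eq:psi} over all nodes $v$ of depth less than $d$, and use Lemma~\ref{lem:regular}. This gives
\[
 (\omega+1)\sum_v(\Gamma_v+2E)\ge\frac{\varepsilon d}{224}\log N-\omega\log N.
\]
Since $2^dE\le(\log N)^{3/5}$, we obtain $\sum_v\Gamma_v=\Omega(\ell\log N/\log\ell)$.

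Consider the columns whose bit length can be lowered by more than $E$ through at most $2\ell$ subtractions. Each is determined by the resulting column and $O(\ell^2)$ bits, and has at most $2^{-E}$ times its weight. These columns therefore have weight $\lesssim2^{-E}$. By Proposition~\ref{prop:avoid}, subtractions typically cost at most $E$ bits per node. Summing~\eqref{eq:phi} completes the proof.
\end{proof}

\section{The size of the terminal grammar}

It remains to show that later rounds cannot remove the cost of these digits. For a column $x$, let $s(x)$ be the least number of additions needed to obtain all its entries from $1$. Write $x_v$ for the initial column of a node $v$.

\subsection{Freezing the radix symbols}

The following lemma adapts the argument in~\cite[Section~5.1]{hucke26}. Here the symbols are frozen at different times.

\begin{lemma}\label{lem:freeze}
Every execution with terminal grammar $G$ satisfies $\sum_us(x_u)\le|G|$, where $u$ ranges over the nodes of depth $d'$.
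\end{lemma}
\begin{proof}
We interpret symbols as words whose letters are nodes. Initially $\ta$ is interpreted as the root. When a node $v$ of depth less than $d'$ is split, erase $v$ from all interpretations. Then interpret its symbol as $v^-$ and the fresh symbol as $v^+$. In every other round, give the fresh symbol the interpretation of the factor it replaces.

In the interpretation of any right-hand side, the occurrences of each letter are consecutive. Erasing $v$ preserves this property. The blocks of $v^+$ and $v^-$ are inserted where a $v$ stood, and so interrupt no other block. The other rounds leave old right-hand sides with the same interpretation and add a factor of one of them.

Fix a node $u$ of depth $d'$, and count its occurrences in interpretations. When $u$ is created, one symbol has count one and all other symbols have count zero. The nonzero counts of the right-hand sides are the entries of $x_u$. Later rounds change none of these counts, and each later symbol has the same count as its right-hand side. Evaluating $G$ in dependency order therefore produces all entries of $x_u$ from $1$. A right-hand side with $j\ge1$ symbols of positive count needs $j-1$ additions. Charge them to the boundaries after the first $j-1$ of these symbols. Each charged boundary lies strictly inside the block of $u$, so no other node charges it.
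\end{proof}

\subsection{Describing the columns}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $g(\ta^n)=\Theta(\log n)$, the upper bound is Proposition~\ref{prop:upper}.

For the lower bound, we describe the initial column of a node of depth $d$ through its descendants. For a node $u$ of depth $d'$, Lemma~\ref{lem:scale} and the binary method give $s(x_u)\le2\Phi(x_u)=O(\ell^4)$. A shortest sequence of additions, with the entries marked, therefore takes $O((s(x_u)+\ell)\log\ell)$ bits. The initial column of a higher node is determined by those of its children and $O(\ell^2)$ further bits. These bits match quotients with remainders and undo the subtractions.

Fix a prefix-free format for such descriptions. Let $L(x)$ be the length of a shortest description of $x$, or $\infty$ if there is none. By Lemma~\ref{lem:freeze} and $2^{d'}\le\ell^{-3}\log N$, the nodes $v$ of depth $d$ satisfy
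\[
 \sum_vL(x_v)=O(|G|\log\ell+2^{d'}\ell^2)=O(|G|\log\ell)+o(\log N).
\]
By Kraft's inequality, the columns with $\Phi(x)>L(x)+E$ have weight at most $2^{-E}$. Propositions~\ref{prop:avoid} and~\ref{prop:growth} show that, typically,
\[
 \sum_vL(x_v)\ge\sum_v\Phi(x_v)-2^dE=\Omega(\ell\log N/\log\ell).
\]
Hence $|G|=\Omega(\ell\log N/\log^2\ell)$. Division by $g(\ta^n)$ gives the stated bound.
\end{proof}

\appendix
\section{The mean-square calculation}\label{app:sieve}

We prove Lemma~\ref{lem:sieve}. The proof finds many good candidates that stay competitive while the point moves along a ray, and shows that one of them usually has a small rounding error.

We may assume that $M\ge\Lambda^C$ for a large constant $C$. Put $M_1=M^{1/3}$. Fix $k$, $p$, and powers of two $P,T,\varrho$. Call $x$ \emph{bad} if $P\le x_p<2P$, $T\le\sqrt S<2T$, and some optimal pair $(p,a)$ has rank in $(2\varrho,4\varrho]$ and $\{\tau\}>\Delta:=M/(4\varrho)$. It suffices to show that the bad points have measure $\lesssim1/M_1$. We assume that there are some, so $\Delta<1$. Put
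\[
 A=P/T\le4T,\qquad \eta=\Delta/\Lambda,\qquad H=\lceil2/\eta\rceil.
\]
A candidate that is central at a bad point lies in $\mathcal A=[A/(10k),10kA]$, and its $c_a$ is within a factor $O(k)$ of $T$. Thus $\varrho\lesssim A$, $H\lesssim\varrho/M$, and $H\le A$.

\subsection{Candidates along a ray}

Fix a direction and let $\lambda=x_p$ range over $[P,2P]$. The numbers $c_a$ do not depend on $\lambda$ and increase strictly with $a$. Moreover,
\begin{equation}\label{eq:lines}
 V_a(\lambda)/\lambda=(c_a-1)(1/a-1/\lambda).
\end{equation}
So two candidates change order at most once as $\lambda$ increases, and the larger one then overtakes the smaller. We ignore the finitely many $\lambda$ at which two positive values tie.

Let $\Top(\lambda)$ be the set of candidates of rank at most $\varrho$. At a bad $\lambda$ it consists of $\varrho$ central candidates. Let $I_a$ be the convex hull of $\{\lambda:a\in\Top(\lambda)\}$. Throughout $I_a$ the rank of $a$ is at most $2\varrho$, since a candidate that is at least as good between two points is at least as good at one of them.

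\begin{lemma}\label{lem:compete}
Let $a'\in\Top(\lambda_0)$ for some bad $\lambda_0$. If $\lambda$ is bad and within distance $\eta P$ of a point $\lambda'\in I_{a'}$, then $\{\lambda/a'\}>\eta$.
\end{lemma}
\begin{proof}
Let $(p,a)$ witness that $\lambda$ is bad. More than $2\varrho$ candidates are at least as good as $a$ at $\lambda$. One of them, $a''$, is worse than $a'$ at $\lambda'$. By~\eqref{eq:lines},
\[
 V_{a'}(\lambda)\ge V_{a''}(\lambda)-\eta|c_{a'}-c_{a''}|\ge V_a(\lambda)-O(\eta kT).
\]
Optimality and~\eqref{eq:round} give $\{\lambda/a'\}(c_{a'}-1)\ge\Delta(c_a-1)-O(\eta kT)$. The claim follows from $\Delta=\Lambda\eta$.
\end{proof}

The \emph{lifetime} of $a$ is the least $w\in\{\eta,2\eta,4\eta,\dots\}$ with $|I_a|\le wP$. There are $\lesssim1$ lifetimes, all at most two. Let $\Top_w(\lambda)$ consist of the members of $\Top(\lambda)$ with lifetime $w$.

Suppose that $\lambda_1>\lambda_0+wP$, $a\in\Top_w(\lambda_0)$, and $a'\in\Top_w(\lambda_1)$. Then $a\notin\Top(\lambda_1)$ and $a'\notin\Top(\lambda_0)$. So $a'$ has overtaken $a$, and $a<a'$. Consequently, over the bad points of any progression with difference $2wP$, the diameters of the sets $\Top_w(\lambda)$ sum to at most $10kA$. Integrate over the offset of the progression and apply Markov's inequality. After discarding bad points of measure $\lesssim1/M_1$, we have
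\begin{equation}\label{eq:diam}
 \operatorname{diam}\Top_w(\lambda)\le M_1wA\qquad\text{for every }w.
\end{equation}

\subsection{Close frequencies}

For $a\in\mathcal A$, let $\Sigma_w(a)$ count the integer triples $(a',h,h')$ with
\[
 a'\in\mathcal A,\quad |a'-a|\le M_1wA,\quad 1\le h,h'\le H,\quad
 \Bigl|\frac ha-\frac{h'}{a'}\Bigr|\le\frac4{wP}.
\]
Put $z=a'-a$ and $m=h'-h$. The last condition implies $|hz-ma|\le R:=\Lambda/w$. Since $R\lesssim H\le A$ and $wH\ge2$, it follows that $|m|\le m_0$ for some $m_0\lesssim M_1wH$.

Fix $h$ and $m$, and put $j=\gcd(h,m)$. The expression $hz-ma$ takes at most $1+2R/j$ values. Each value fixes $a$ modulo $h/j$, and $a$ then determines $z$. As $h\le A$, there are $\lesssim(j+R)A/h$ pairs $(a,z)$. We also have
\[
 \sum_{h\le H}\sum_{1\le m\le m_0}\frac{\gcd(h,m)}h\le m_0\sum_{h\le H}\sum_{j\mid h}\frac1h\lesssim m_0.
\]
Including $m=0$, we obtain $\sum_a\Sigma_w(a)\lesssim A(H+R+m_0+m_0R)\lesssim M_1HA$.

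Call $a$ \emph{crowded} if $\Sigma_w(a)>M_1^2H$ for some $w$. This property does not depend on the direction, and there are $\lesssim A/M_1$ crowded candidates. Sum Lemma~\ref{lem:life} over $y$, with its parameter $\Delta$ equal to one. This shows that each $a\in\mathcal A$ belongs to $\Top$ on a set of bad points of measure $\lesssim\varrho/A$. So the bad points at which at least half of $\Top$ is crowded have measure $\lesssim1/M_1$. We discard them too.

\subsection{Covering the remaining points}

Let $\lambda_0$ be a remaining bad point on a ray. For each $a\in\Top_w(\lambda_0)$, one of the two closed intervals of length $wP/4$ with endpoint $\lambda_0$ lies within distance $\eta P$ of $I_a$. We can therefore choose $w$, one such interval $J$, and a set $\mathcal B\subseteq\Top_w(\lambda_0)$ of $\gtrsim\varrho$ uncrowded candidates for which $J$ has this property. By Lemma~\ref{lem:compete}, $\{\lambda/a\}>\eta$ for every $a\in\mathcal B$ and every bad $\lambda\in J$.

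We use Selberg's minorant~\cite[Chapter~1]{montgomery}. It is a real trigonometric polynomial $\psi$ of degree at most $H$ that lies below the indicator of $[0,\eta]$ modulo one, has mean $\eta-1/(H+1)\ge\eta/2$, and has coefficients of modulus at most $\eta+1/(H+1)\le2\eta$. At a bad $\lambda\in J$ we have $\sum_{a\in\mathcal B}\psi(\lambda/a)\le0$, and so
\[
 \Bigl|\sum_{a\in\mathcal B}\sum_{h=1}^H\widehat\psi(h)\,e(h\lambda/a)\Bigr|\ge\frac{\eta|\mathcal B|}{4}.
\]
To bound the mean square of this sum over $J$, majorize the indicator of $J$ by a constant multiple of $(\sin\pi u/\pi u)^2$, where $u=(\lambda-\operatorname{mid}J)/|J|$. Only pairs of frequencies at distance at most $1/|J|$ contribute. By~\eqref{eq:diam}, the mean square is
\[
 O\Bigl(\eta^2\sum_{a\in\mathcal B}\Sigma_w(a)\Bigr)=O(\eta^2|\mathcal B|M_1^2H).
\]
The bad fraction of $J$ is therefore $O(M_1^2H/|\mathcal B|)\lesssim1/M_1$.

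The intervals $J$ lie in $[P/2,5P/2]$, and their interiors cover all but countably many of the remaining bad points of the ray. Any compact subset of these points has a finite subcover in which each point lies in at most two intervals. The remaining bad points thus have length $\lesssim P/M_1$. Integration over the directions proves Lemma~\ref{lem:sieve}.

\section{Small remainders}\label{app:small}

We prove Lemma~\ref{lem:small}. Consider a regular column with $\log S\ge(\log N)^{4/5}$; by Lemma~\ref{lem:scale}, the latter condition holds up to depth $d$. Put $T=\sqrt S$. Among the seven numbers $\kappa=4^{-s}/10$, $0\le s\le6$, choose one such that no entry lies in $[T^{1+\kappa},T^{1+4\kappa})$. Call the entries above this interval \emph{large} and those below it \emph{small}. There are $m\ge\max(1,k-6)$ large entries, and they are active. Put
\[
 \delta=\frac{\kappa}{40m},\qquad \eta=T^{-\delta},\qquad H=\lceil m/\eta^2\rceil,\qquad U=T^{1-\kappa-\delta}.
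\]
The number $T^\delta$ exceeds every fixed power of $\Lambda$. Hence $H\le T^{3\delta}$ and $(2H+1)^m\le T^{\kappa/10}$.

Exclude the columns for which $|h\cdot x|\le T^{1+7\kappa/2}$ for some nonzero integer vector $h$ that is supported on the large entries and has $|h_i|\le H$. Fix $\kappa$, the large indices, and $T$ up to a factor two. Given $h$ and all entries but one, a large entry with $h_i\ne0$ is confined to $O(T^{1+7\kappa/2})$ values. The excluded weight is therefore $\lesssim T^{\kappa/10-\kappa/2}\le2^{-E}$. By Proposition~\ref{prop:avoid}, excluded columns typically do not occur.

\subsection{A competing base}

Let $t_*$ be any real number within a factor $O(k)$ of $T$. We claim that some integer $t'\in(t_*-U,t_*]$ satisfies $\{x_i/t'\}<2\eta$ for all large entries.

Van der Corput's estimate~\cite[Theorem~2.2]{gk} says that, if $\mu\le|\phi''|\le8\mu$ on an interval of length $U\ge1$, then the sum of $e(\phi(t'))$ over its integers is $O(U\mu^{1/2}+\mu^{-1/2})$. Apply it to $\phi(t')=h\cdot x/t'$, with $h$ as above. Here $T^{-2+7\kappa/2}\lesssim\mu\lesssim H/T$, so the sum is $\lesssim UT^{-\kappa/2}$.

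Let $K_H(\theta)=H^{-1}(\sin\pi H\theta/\sin\pi\theta)^2$ be the Fej\'er kernel, and define on $\mathbb R^m$
\[
 \mathcal K(\theta)=\Bigl(\eta^2-\sum_i\sin^2\pi\theta_i\Bigr)\prod_iK_H(\theta_i).
\]
This trigonometric polynomial has degree at most $H$ in each variable. Its mean is $\eta^2-m/(2H)\ge\eta^2/2$, and its coefficients have modulus at most $2\eta^2$. Sum it over $t'$, with $\theta_i=x_i/t'-\eta$ for the large entries. The constant term contributes at least $\eta^2U/4$. The other terms have total modulus $\lesssim\eta^2UT^{\kappa/10-\kappa/2}$. So $\mathcal K(\theta)>0$ for some $t'$. Then each $\theta_i$ is within $\eta/2$ of an integer, which proves the claim.

\subsection{Comparison with the optimal base}

Let $t$ be optimal. Let $S'$ be the sum of the large entries, $R$ the sum of their remainders, and $Q\lesssim T^\kappa$ the sum of the quotients of the small entries. Put $F(\tau)=\tau+S'/\tau-(\tau-1)Q$. Then
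\[
 f(t)=S-S'+F(t)+(1-1/t)R.
\]
If $Q=0$, let $t_*=\sqrt{S'}$. Otherwise let $t_*\in[t,2t)$ be the minimum of $x_i/q_i$ over the small active entries. Take $t'$ from the claim. The small entries have quotients at least $q_i$ in base $t'$, so
\[
 f(t')\le S-S'+F(t')+2m\eta t'.
\]
Also $|F'|\lesssim T^\kappa$ on $[t',t_*]$. From $f(t)\le f(t')$ we obtain
\begin{equation}\label{eq:compare}
 R/2+F(t)-F(t_*)\lesssim T^\kappa U+\eta T\lesssim T^{1-\delta}.
\end{equation}

If $Q\ge1$, then $-F'(\tau)=Q-1+S'/\tau^2\gtrsim Q$ on $[t,t_*]$. So $F(t)-F(t_*)\gtrsim Q(t_*-t)$, which is at least the remainder of the small entry defining $t_*$. By~\eqref{eq:compare}, this entry and all $m$ large entries have remainders $\lesssim T^{1-\delta}$.

If $Q=0$, then $S'=S_\act$ and $F(t)-F(t_*)=(t-\sqrt{S_\act})^2/t$. By~\eqref{eq:compare}, the $m$ large entries have remainders $\lesssim T^{1-\delta}$, and $|t-\sqrt{S_\act}|\lesssim T^{1-\delta/2}$.

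Since $t\gtrsim T$, all these bounds are at most $tT^{-\delta/3}-1$. We obtain (a) if $Q\ge1$ or $m\ge2$, and (b) otherwise, with $\varepsilon=4^{-6}/1200$. This proves Lemma~\ref{lem:small}.

\end{document}
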